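\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ex}{\operatorname{Ex}}

\begin{document}

\title[Deformations of non-projective Calabi--Yau varieties]{Deformations of non-projective Calabi--Yau varieties and stability of Fujiki's class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complete complex algebraic variety with $c_1(X)=0$, of any dimension and not necessarily projective. If $X$ is birational to a projective manifold $Y$ with $c_1(Y)=0$, then the Kuranishi families of $X$ and $Y$ have the same base and are fiberwise bimeromorphic. In particular, every small deformation of $X$ belongs to Fujiki's class $\cC$, even when none is K\"ahler. The same holds whenever $K_X$ is nef and $X$ has a projective minimal model with unobstructed deformations. The proof covers $X$ by open subsets of projective minimal models, deforms these models simultaneously, and glues the deformed open subsets by Hartogs' theorem.
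\end{abstract}
\maketitle

\section{Introduction}

A basic problem of deformation theory is to decide which properties of a compact complex manifold pass to its small deformations. Kodaira and Spencer showed that being K\"ahler is such a property \cite{KS}. Its bimeromorphic counterpart is membership in \emph{Fujiki's class $\cC$}, the class of compact complex spaces bimeromorphic to compact K\"ahler manifolds. Campana \cite{Ca} and LeBrun--Poon \cite{LP} found that this property is not stable. Their examples are twistor spaces, which are covered by rational curves, so they leave the following case open.

\begin{quest}\label{q}
Let $X$ be a manifold in the class $\cC$ with $c_1(X)=0$ in $H^2(X,\mathbb R)$ or, more generally, with nef canonical bundle. Does every small deformation of $X$ belong to $\cC$? Is it bimeromorphic to a deformation of a K\"ahler minimal model of $X$?
\end{quest}

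The second part is a non-K\"ahler form of Wang's conjecture that $K$-equivalent manifolds have the same local moduli \cite{Wa}.

In dimension three, bimeromorphic maps between minimal models factor into flops \cite{Ko89}, and Koll\'ar and Mori used this to compare their deformations \cite[\S\S 11--12]{KM92}. In higher dimension, Huybrechts compared the deformations of birational irreducible symplectic manifolds when both are K\"ahler \cite{Hu}. Koll\'ar extended the minimal model program of a projective central fiber to its deformations \cite{Ko21}. Recently Li \cite{Li} and Liu--Shen \cite{LS} treated limits and global deformations of K\"ahler manifolds with $c_1=0$: in a connected smooth family containing such a manifold, every fiber is in $\cC$. Each of these higher-dimensional results needs a K\"ahler fiber in the family. The manifold in Question \ref{q} may have no K\"ahler small deformation, and no nonzero nef class either (Example \ref{ex}).

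We study the question for smooth complete algebraic varieties. By a \emph{minimal model} of such a variety $X$ we mean a projective $\mathbb Q$-factorial terminal variety $Y$ with $K_Y$ nef, together with a birational map $X\dashrightarrow Y$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a smooth complete complex algebraic variety with $K_X$ nef. Suppose that $X$ has a minimal model $Y$ whose Kuranishi family $\cY\to S$ has a smooth base. Then, after shrinking $S$:
\begin{enumerate}[$(i)$]
\item the Kuranishi space of $X$ is isomorphic to $S$;
\item if $\cX\to S$ denotes the Kuranishi family of $X$, there is a bimeromorphic map $\Phi:\cX\dashrightarrow\cY$ over $S$ that induces a bimeromorphic map $X_s\dashrightarrow Y_s$ for every $s\in S$;
\item every small deformation of $X$ belongs to $\cC$.
\end{enumerate}
\end{thm}

A projective manifold with $c_1=0$ has a smooth Kuranishi space by the Bogomolov--Tian--Todorov theorem (see \cite{Ra}). So we obtain:

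\begin{cor}\label{cy}
Let $X$ be a smooth complete variety with $c_1(X)=0$, birational to a projective manifold $Y$ with $c_1(Y)=0$. Then every small deformation of $X$ is bimeromorphic to a small deformation of $Y$, hence to a Ricci-flat K\"ahler manifold. If $h^{2,0}(X)=0$, then every small deformation of $X$ is Moishezon.
\end{cor}

This falls short of a full answer to Question \ref{q} in two respects. We need $X$ to be an algebraic variety, whereas a Moishezon manifold is in general only an algebraic space. We also do not know whether the smoothness of $S$ can be dropped. There is no restriction on the dimension, on the Hodge numbers or on the shape of the birational map, and the deformations need not be algebraic.

In contrast to the three-dimensional theory, we do not factor $X\dashrightarrow Y$ into flops, and we run no minimal model program on $X$. We use instead that every affine open subset of $X$ lies in \emph{some} projective minimal model (Lemma \ref{atlas}). By Kawamata's theorem \cite{Ka} these models are joined to $Y$ by flops, so they deform along with $Y$. Their total spaces then serve as charts for a deformation of $X$ (Theorem \ref{transfer}). Finally, a direct image of currents shows that all deformations of $X$ arise in this way.

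\begin{notation}
Varieties are integral separated schemes of finite type over $\mathbb C$, and cohomology is taken in the analytic topology. We put $n=\dim X$ and assume $n\geq2$. A deformation is a proper flat morphism onto a germ $(S,0)$, and we shrink $S$ without mention. We write $\Ex(f)$ for the exceptional locus of a bimeromorphic morphism $f$, and call $f$ \emph{small} if $\Ex(f)$ has codimension at least two. The discrepancy of a divisor $E$ over $Y$ is $a(E,Y)$. The terminology for singularities is that of \cite{KM98}.
\end{notation}

\section{Preliminaries}

\subsection{Minimal models}
A \emph{flop} is a diagram
\begin{equation}\label{flop}
Y\xrightarrow{\ f\ }Z\xleftarrow{\ f^+\ }Y^+
\end{equation}
of small birational morphisms of normal projective varieties, each of relative Picard number one, with the following properties. The varieties $Y$ and $Y^+$ are $\mathbb Q$-factorial and terminal, $K_Z$ is $\mathbb Q$-Cartier, and the transform on $Y$ of an ample divisor on $Y^+$ is $f$-anti-ample. Since $K_Y=f^*K_Z$, the variety $Z$ is terminal too.

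\begin{thm}[{\cite[Theorem 1]{Ka}}]\label{kaw}
The birational map between two minimal models of a variety is a composition of flops.
\end{thm}

\begin{thm}[{\cite{BCHM}, \cite[Theorem 1.9]{Bi}}]\label{term}
If a projective manifold $W$ has a minimal model, then a $K_W$-minimal model program with scaling of an ample divisor terminates with a minimal model.
\end{thm}

We also need flips in the analytic category.

\begin{thm}[{\cite{Fu}, \cite{DHP}}]\label{flip}
Let $F:M\to B$ be a small projective bimeromorphic morphism of normal complex spaces, and let $(M,D)$ be a klt pair with $-(K_M+D)$ relatively ample. Then, locally on $B$, there is a unique small projective bimeromorphic morphism $M^+\to B$ with $M^+$ normal such that the transform of $K_M+D$ is $\mathbb Q$-Cartier and relatively ample.
\end{thm}

\subsection{Deformations of singular varieties}
The next statement is due to Koll\'ar and Nakayama. See \cite[Lemma 10 and Remark 10.3]{Ko21} and \cite[VI.5.2]{Nak}.

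\begin{lemma}\label{can}
Let $\cZ\to S$ be a flat morphism of complex spaces with $S$ smooth, and suppose that the fiber $Z_0$ has canonical singularities. Then, near $Z_0$, the divisor $K_{\cZ}$ is $\mathbb Q$-Cartier and $\cZ$ has canonical singularities. If $\dim S=1$, the pair $(\cZ,Z_0)$ is canonical there.
\end{lemma}

\begin{lemma}[{\cite[Proposition 5]{Nam}}]\label{kah}
Small deformations of a normal compact K\"ahler space with rational singularities are K\"ahler.
\end{lemma}

We use two standard consequences of the vanishing of local cohomology. First, if $A$ is an analytic subset of codimension at least two in a manifold $M$, then
\begin{equation}\label{inj}
H^1(M,T_M)\longrightarrow H^1(M\setminus A,T_M)\quad\text{is injective.}
\end{equation}
Second, a terminal variety $Y$ is Cohen--Macaulay, and its smooth locus $Y^\circ$ has a complement of codimension at least three. Hence restriction identifies the space of first order deformations of $Y$ with that of $Y^\circ$:
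\begin{equation}\label{t1}
\operatorname{Ext}^1(\Omega^1_Y,\cO_Y)\cong H^1(Y^\circ,T_{Y^\circ}).
\end{equation}

\section{Deformation of projective minimal models: flops}

We begin with the projective case. The following proposition goes back to \cite[\S 11]{KM92} for threefolds, and \cite[Theorem 2]{Ko21} is its analogue for $K$-negative steps. We claim no novelty for it. We give a proof because we need it when no ample line bundle extends to the total space.

\begin{prop}\label{defflop}
Consider a flop \eqref{flop} and a deformation $\cY\to S$ of $Y$ over a smooth germ. Then there are a deformation $\cY^+\to S$ of $Y^+$ and a bimeromorphic map $\cY\dashrightarrow\cY^+$ over $S$. This map is biholomorphic on a neighborhood of $Y\setminus\Ex(f)$ in $\cY$, and it restricts to the given flop on $Y\setminus\Ex(f)$.
\end{prop}

\begin{proof}
\emph{Step $(I)$. The contraction.}
Both $Y$ and $Z$ have rational singularities, so $f_*\cO_Y=\cO_Z$ and $R^if_*\cO_Y=0$ for $i>0$. By \cite[11.4]{KM92}, $f$ extends to a morphism $F:\cY\to\cZ$ onto a deformation $\cZ\to S$ of $Z$. By flatness and properness, $F$ is biholomorphic over a neighborhood of $Z^\flat:=Z\setminus f(\Ex(f))$. Thus $\Ex(F)\cap Y=\Ex(f)$, and $F$ is small by the semicontinuity of fiber dimension. By Lemma \ref{can}, $\cY$ and $\cZ$ have canonical, hence rational, singularities. Therefore
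$$K_{\cY}=F^*K_{\cZ},\qquad R^iF_*\cO_{\cY}=0\quad(i>0).$$

\emph{Step $(II)$. The new total space.}
Choose an ample line bundle $H^+$ on $Y^+$ whose transform $H$ on $Y$ is a line bundle. For $z\in Z$, the exponential sequences give compatible isomorphisms
$$(R^1F_*\cO^*_{\cY})_z\cong H^2(f^{-1}(z),\mathbb Z)\cong(R^1f_*\cO_Y^*)_z .$$
So $H$ determines a section of $R^1F_*\cO^*_{\cY}$ over the compact set $Z$, and hence over a neighborhood of it. Over a small Stein neighborhood $B\subset\cZ$ of a point of $Z$, this section is represented by a line bundle $\cH_B$ on $F^{-1}(B)$ that extends $H$. Its dual is $F$-ample, since ampleness is open.

As $F$ is bimeromorphic and $B$ is Stein, $\cH_B$ has a nonzero section. Let $D$ be its divisor. After shrinking $B$, the pair $(F^{-1}(B),\varepsilon D)$ is klt for a small rational $\varepsilon>0$. Theorem \ref{flip} gives a small modification of $B$ on which the transform of $\cH_B$ is $\mathbb Q$-Cartier and relatively ample. The bundles $\cH_B$ are isomorphic to each other locally over $\cZ$, so these modifications glue by uniqueness. We get a small modification
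$$F^+:\cY^+\longrightarrow\cZ,\qquad K_{\cY^+}=(F^+)^*K_{\cZ},$$
which is biholomorphic over a neighborhood of $Z^\flat$.

\emph{Step $(III)$. The central fiber.}
Let $t_1,\dots,t_k$ be coordinates on $S$. Let $\cZ_j\subset\cZ$ and $\cY_j^+\subset\cY^+$ be the complex subspaces defined by $t_1=\dots=t_j=0$. We claim that $\cY_j^+$ is normal and that $\cY_j^+\to\cZ_j$ is bimeromorphic and crepant. This holds for $j=0$.

Assume the claim for some $j<k$. By Lemma \ref{can}, $\cZ_{j+1}$ has canonical singularities. The same lemma, applied to the function $t_{j+1}$ on $\cZ_j$, shows that the pair $(\cZ_j,\cZ_{j+1})$ is canonical. Its crepant pull-back is $(\cY_j^+,\cY_{j+1}^+)$. A component of the Cartier divisor $\cY^+_{j+1}$ that is exceptional over $\cZ_j$ would have discrepancy at most $-1$ for this pair, so there is none. Hence $\cY^+_{j+1}$ is the reduced strict transform of $\cZ_{j+1}$, and $(\cY_j^+,\cY_{j+1}^+)$ is plt. It follows that $\cY^+_{j+1}$ is normal \cite[Proposition 5.51]{KM98}. By adjunction it is crepant over $\cZ_{j+1}$. This proves the claim.

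In particular $t_1,\dots,t_k$ is a regular sequence along the central fiber $Y':=\cY_k^+$, so $\cY^+\to S$ is flat. The morphism $Y'\to Z$ is crepant and $Z$ is terminal, so this morphism is small. Locally over $Z$, the space $Y'$ carries a relatively ample line bundle that agrees over $Z^\flat$ with a positive power of $H^+$. A small normal modification is determined by such a bundle, being the relative $\operatorname{Proj}$ of the sum of its reflexive powers on the base. Hence $Y'\cong Y^+$ over $Z$, and $(F^+)^{-1}\circ F$ is the required map.
\end{proof}

Together with Theorem \ref{kaw}, this gives:

\begin{cor}\label{models}
Let $Y$ and $Y'$ be minimal models of the same variety, and let $\cY\to S$ be a deformation of $Y$ over a smooth germ. Then there are a deformation $\cY'\to S$ of $Y'$, a bimeromorphic map $\varphi:\cY\dashrightarrow\cY'$ over $S$, and a common Zariski open subset $U$ of $Y$ and $Y'$ with the following properties. The complements of $U$ have codimension at least two, and $\varphi$ is biholomorphic on a neighborhood of $U$ in $\cY$ and is the identity on $U$.
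\end{cor}

\section{Proof of Main Theorem \ref{main}}

Until the end of Subsection \ref{ks}, $X$ is a smooth complete variety with $K_X$ nef, and $Y$ is a minimal model of $X$. The smoothness of the Kuranishi space of $Y$ is used only in Subsection \ref{ks}.

\subsection{An atlas of projective minimal models}

\begin{lemma}\label{crep}
Let $Y'$ be any minimal model of $X$, and let $p:W\to X$, $q:W\to Y'$ be a common resolution. Then $p^*K_X=q^*K_{Y'}$, and $X\dashrightarrow Y'$ is an isomorphism in codimension one.
\end{lemma}

\begin{proof}
The usual argument does not need $X$ to be projective. Write
$$K_W=p^*K_X+E=q^*K_{Y'}+G.$$
Since $X$ and $Y'$ are terminal, $E$ and $G$ are effective, and their components are exactly the $p$-exceptional and the $q$-exceptional divisors, respectively. The divisor $E-G=q^*K_{Y'}-p^*K_X$ is $p$-nef, and $p_*(G-E)\geq0$. The negativity lemma for proper birational morphisms \cite[Lemma 3.39]{KM98} gives $G\geq E$. By symmetry $E=G$, and both assertions follow.
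\end{proof}

\begin{lemma}\label{atlas}
For every affine open subset $V\subset X$ there is a minimal model $Y_V$ of $X$ such that $X\dashrightarrow Y_V$ restricts to an open immersion on $V$.
\end{lemma}

\begin{proof}
Let $W_0$ be a smooth projective compactification of $V$. By Theorem \ref{term} there is a $K$-minimal model program
$$W_0\dashrightarrow W_1\dashrightarrow\cdots\dashrightarrow W_m=:Y_V.$$
Fix $x\in V$, and let $E_x$ be the exceptional divisor of the blow-up of $x$. By Lemma \ref{crep},
$$a(E_x,W_m)=a(E_x,X)=n-1=a(E_x,W_0).$$
On the other hand $a(E_x,W_j)\leq a(E_x,W_{j+1})$, with strict inequality if the center of $E_x$ on $W_j$ lies in the exceptional locus of the extremal contraction \cite[Lemma 3.38]{KM98}. By induction on $j$, the point $x$ avoids all these loci. As $x$ is arbitrary, every step is an open immersion on $V$.
\end{proof}

\subsection{Gluing the total spaces}

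The principal step of the proof is the following transfer of deformations from $Y$ to $X$.

\begin{thm}\label{transfer}
For every deformation $\cY\to S$ of $Y$ over a smooth germ, there are a deformation $\cX\to S$ of $X$ and a bimeromorphic map $\Phi:\cX\dashrightarrow\cY$ over $S$ such that:
\begin{enumerate}[$(i)$]
\item there is a common Zariski open subset $U$ of $X$ and $Y$, with complements of codimension at least two, such that $\Phi$ is biholomorphic near every point of $U$ and is the identity on $U$;
\item $\Phi$ induces a bimeromorphic map $X_s\dashrightarrow Y_s$ for every $s\in S$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step $(I)$. The charts.}
Cover $X$ by affine open subsets $V_1,\dots,V_N$. By Lemma \ref{atlas}, each $V_i$ is open in a minimal model $Y^i$. Corollary \ref{models} gives deformations $\cY^i\to S$ of $Y^i$ and bimeromorphic maps $\varphi_i:\cY\dashrightarrow\cY^i$ over $S$.

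By that corollary and Lemma \ref{crep}, there is a common Zariski open subset $U$ of $X,Y,Y^1,\dots,Y^N$ with the following properties. Its complement has codimension at least two in each of these varieties, and every $\varphi_i$ is biholomorphic near $U$ and is the identity on $U$. The embeddings of $U$ and of $V_i$ in $Y^i$ are restrictions of the same birational map $X\dashrightarrow Y^i$. Since $X$ and $Y^i$ are separated, $U\cap V_i$ has the same meaning in both. The morphism $\cY^i\to S$ is flat and $V_i$ is smooth, so it is a submersion near $V_i$.

\emph{Step $(II)$. The transition maps.}
Put $g=\varphi_j\circ\varphi_i^{-1}:\cY^i\dashrightarrow\cY^j$. We claim that $g$ is biholomorphic near every point $x\in V_i\cap V_j$ and induces the identity on the central fiber there. This needs proof, because the flops leading from $Y^i$ to $Y^j$ may modify a neighborhood of $x$ and restore it later.

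The set $A=X\setminus U$ has codimension at least two. Choose coordinates $z=(z',z'')\in\mathbb C^2\times\mathbb C^{n-2}$ on $X$, centered at $x$, such that the plane $z''=0$ meets $A$ at most at the origin. For a small ball $Q$, they extend to charts $Q\times S$ of $\cY^i$ and of $\cY^j$ over $S$. Choose $r>0$, and then $\delta>0$, so that
$$P=\{|z'|<r,\ |z''|<\delta\}$$
is relatively compact in $Q$ and the compact shell
$$\Sigma=\{r/2\leq|z'|\leq r,\ |z''|\leq\delta\}$$
lies in $U$. After shrinking $S$, the map $g$ is holomorphic near $\Sigma\times S$ and sends it into $Q\times S$. There we write $g(z,t)=(G(z,t),t)$, with $G(z,0)=z$.

By Hartogs' theorem in the variable $z'$, with parameters $(z'',t)$, the map $G$ extends holomorphically to $P\times S$. It still takes values in $Q$ by the maximum principle, and $G(z,0)=z$ on $P$. The meromorphic maps $g$ and $(z,t)\mapsto(G(z,t),t)$ agree on a nonempty open subset of the connected manifold $P\times S$, so they are equal. The Jacobian of the second map is invertible along $t=0$. This proves the claim.

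\emph{Step $(III)$. The family $\cX$.}
The maps $\varphi_j\circ\varphi_i^{-1}$ satisfy the cocycle condition. By Step $(II)$, in local charts over $S$ they form a \v Cech cocycle on $X$ with values in the sheaf of germs of $S$-automorphisms of $X\times S$ that induce the identity on $X\times\{0\}$. Since $X$ is compact, such a cocycle defines a germ of a deformation \cite{Do}. So there is a proper submersion $\cX\to S$ with central fiber $X$ whose germ along $V_i$ is the germ of $\cY^i$ along $V_i$.

The germs of the maps $\varphi_i^{-1}$ agree on the overlaps. After shrinking $S$, they define a meromorphic map $\Phi:\cX\dashrightarrow\cY$ over $S$ that satisfies $(i)$.

\emph{Step $(IV)$. The map $\Phi$ is fiberwise bimeromorphic.}
Let $\Gamma\subset\cX\times_S\cY$ be the graph of $\Phi$. Both projections of $\Gamma$ are proper. Fix $y\in U$, and suppose that $(x,y)\in\Gamma$. Then $x\in V_i$ for some $i$, and $(y,x)$ lies on the graph of $\varphi_i$. Since $\varphi_i$ is holomorphic at $y$, we get $x=y$.

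Thus the fiber of $\Gamma\to\cY$ over $y$ is a single point, at which this projection is a local biholomorphism. By properness, it is biholomorphic over a neighborhood $\Omega$ of $y$. We may take $\Omega$ to be the product of a ball with $S$, contained in the region over which $\Phi$ is biholomorphic. As $\Gamma$ and $\cY$ are irreducible, $\Phi$ is bimeromorphic.

For $s\in S$, let $\Gamma'_s$ be the irreducible component of $\Gamma_s$ that contains the inverse image of $\Omega\cap Y_s$. The spaces $\Gamma'_s$, $X_s$ and $Y_s$ are compact, irreducible and of dimension $n$. Each projection of $\Gamma'_s$ is biholomorphic over a nonempty open subset of its target. Both projections therefore have degree one, which gives $(ii)$.
\end{proof}

\subsection{The Kodaira--Spencer map}\label{ks}

It remains to show that Theorem \ref{transfer} produces all deformations of $X$. Let $U$ be as in that theorem.

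\begin{lemma}\label{trace}
For every $\xi\in H^1(X,T_X)$ there is $\eta\in H^1(Y^\circ,T_{Y^\circ})$ with $\eta|_U=\xi|_U$.
\end{lemma}

\begin{proof}
Take a common resolution $p:W\to X$, $q:W\to Y$ that is an isomorphism over $U$, and put $W^\circ=q^{-1}(Y^\circ)$. By Lemma \ref{crep}, the identification of the canonical bundles over $U$ extends to an isomorphism of line bundles $p^*K_X\cong q^*K_{Y^\circ}$ on $W^\circ$.

Using $T_X=\Omega_X^{n-1}\otimes K_X^{-1}$, represent $\xi$ by a smooth $\bar\partial$-closed $(n-1,1)$-form $\psi$ with values in $K_X^{-1}$. On $W^\circ$, the form $p^*\psi$ is smooth and $\bar\partial$-closed, and it takes values in $q^*K_{Y^\circ}^{-1}$. The map $W^\circ\to Y^\circ$ is proper. Hence $q_*p^*\psi$ is a $\bar\partial$-closed current of type $(n-1,1)$ on $Y^\circ$ with values in $K_{Y^\circ}^{-1}$, and it equals $\psi$ on $U$. Currents compute Dolbeault cohomology, so we may take
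$$\eta=[q_*p^*\psi]\in H^1(Y^\circ,\Omega_{Y^\circ}^{n-1}\otimes K_{Y^\circ}^{-1})=H^1(Y^\circ,T_{Y^\circ}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{transfer} to the Kuranishi family $\cY\to S$. Let
$$\rho_Y:T_0S\longrightarrow H^1(Y^\circ,T_{Y^\circ}),\qquad \rho_X:T_0S\longrightarrow H^1(X,T_X)$$
be the Kodaira--Spencer maps of $\cY$ and $\cX$. The first is bijective by \eqref{t1}. By Theorem \ref{transfer}$(i)$, the two families induce the same infinitesimal deformations of $U$, so
$$\rho_X(v)|_U=\rho_Y(v)|_U\qquad\text{for all }v\in T_0S.$$

If $\rho_X(v)=0$, then $\rho_Y(v)=0$ by \eqref{inj} on $Y^\circ$, and so $v=0$. Given $\xi\in H^1(X,T_X)$, choose $\eta$ as in Lemma \ref{trace} and write $\eta=\rho_Y(v)$. Then $\rho_X(v)$ and $\xi$ agree on $U$, so they are equal by \eqref{inj} on $X$. Thus $\rho_X$ is bijective.

The Kuranishi space of $X$ is an analytic subgerm of $H^1(X,T_X)$. The classifying map of $\cX$ sends the smooth germ $S$ into it, with differential $\rho_X$. Hence this subgerm is the whole germ of $H^1(X,T_X)$, and the classifying map is an isomorphism. This proves $(i)$ and shows that $\cX\to S$ is the Kuranishi family of $X$. Assertion $(ii)$ is now part of Theorem \ref{transfer}.

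Finally, $Y_s$ is K\"ahler by Lemma \ref{kah}, so $X_s\in\cC$ by $(ii)$. Every small deformation of $X$ is isomorphic to some $X_s$, which proves $(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cy}]
The divisor $K_X$ is numerically trivial, hence nef, and $Y$ is a minimal model of $X$ with a smooth Kuranishi space. So Theorem \ref{main} applies. Each $Y_s$ is K\"ahler with $c_1=0$ and carries a Ricci-flat K\"ahler metric by Yau's theorem. If $h^{2,0}(X)=0$, then $h^{2,0}(Y_s)=h^{2,0}(Y)=0$. In that case $Y_s$ is projective and $X_s$ is Moishezon.
\end{proof}

\subsection{Examples for Theorem \ref{main}}

The varieties in Corollary \ref{cy} can be far from projective. The following construction uses only Atiyah flops and is included to illustrate this.

\begin{exa}\label{ex}
Let $Y\subset\mathbb P^4\times\mathbb P^4$ be a general complete intersection of five divisors of bidegree $(1,1)$. It is a Calabi--Yau threefold with $b_2=2$. For $k=1,2$, the $k$-th projection is a small resolution of a determinantal quintic with $50$ nodes. It contracts $50$ curves with normal bundle $\cO(-1)^{\oplus2}$, all in one class $\gamma_k$, and the other projection embeds each of these curves as a line. The classes $\gamma_1,\gamma_2$ form a basis of $H_2(Y,\mathbb R)$.

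A line contains at most four of the nodes, since the partial derivatives of a quintic have degree four and the singularities are isolated. So each contracted curve meets at most four curves of the other family. Choose disjoint contracted curves $C_1,C_2$ in the classes $\gamma_1,\gamma_2$, and let $X$ be the compact manifold obtained by flopping just these two.

Let $Y^k$ be the projective flop of all $50$ curves of the $k$-th family. Then $X$ is covered by Zariski open subsets of $Y$, $Y^1$ and $Y^2$, glued by birational maps. Hence $X$ is a smooth complete variety with $K_X$ trivial, and Corollary \ref{cy} applies.

For each $k$, pick another curve $C'_k$ of the $k$-th family that misses $C_1\cup C_2$. Under the identification $H^2(X,\mathbb R)=H^2(Y,\mathbb R)$, the curve $C'_k$ and the flopped curve $C_k^+$ have classes $\gamma_k$ and $-\gamma_k$. So the only nef class on $X$ is zero, and $X$ has no nonconstant morphism to a projective variety. Both curves persist under small deformations, because their normal bundles have no cohomology. Their sum is homologous to zero, so no small deformation of $X$ is K\"ahler.

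Products with projective manifolds with $c_1=0$ give examples in every dimension $n\geq3$ that have no nef and big class.
\end{exa}

\end{document}
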